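\documentclass[12pt,reqno]{amsart}
\usepackage{amsfonts,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\al}{\alpha}
\newcommand{\e}{\varepsilon}
\newcommand{\De}{\Delta}
\newcommand{\p}{\partial}
\newcommand{\I}{\infty}
\newcommand{\lec}{\lesssim}
\newcommand{\re}{\mathop{\mathrm{Re}}}
\newcommand{\rad}{\mathrm{rad}}
\newcommand{\odd}{\mathrm{odd}}
\newcommand{\LR}[1]{{\langle #1 \rangle}}
\newcommand{\EQ}[1]{\begin{equation}\begin{split} #1 \end{split}\end{equation}}

\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}

\begin{document}

\title[A short proof of scattering for Klein-Gordon-Zakharov]
{A short proof of small energy scattering\\ for the radial Klein-Gordon-Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

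\begin{abstract}
We give a short proof of the theorem of Guo, Nakanishi and Wang that small
radial solutions of the 3D Klein-Gordon-Zakharov system scatter in the energy
space. We rewrite the system on the line, where the quadratic terms can be
estimated in absolute value. No normal form or resonance analysis is needed,
and the two propagation speeds may be equal.
\end{abstract}

\maketitle

\section{Introduction}

This note concerns the large time behavior of the 3D Klein-Gordon-Zakharov
system
\EQ{\label{eq:KGZ}
 \begin{cases} \ddot u-\De u+u=nu,\\
 \ddot n/\al^2-\De n=-\De u^2,\end{cases}}
for real functions $u,n$ on $\R^{1+3}$ and a constant $\al>0$. Its conserved
energy is
\[
 \int_{\R^3}\Big(u^2+|\nabla u|^2+\dot u^2
 +\frac{\al^{-2}|(-\De)^{-1/2}\dot n|^2+n^2}{2}-nu^2\Big)dx,
\]
and we take initial data in the radial energy space
\EQ{\label{eq:data}
 (u,\dot u,n,\dot n)|_{t=0}\in
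 \cE:=(H^1_\rad\times L^2_\rad\times L^2_\rad\times\dot H^{-1}_\rad)(\R^3).}
A \emph{solution} is a distributional solution for which
$(u,\dot u,n,\dot n)$ is continuous in $t$ with values in $\cE$. It
\emph{scatters} as $t\to\I$ (or $t\to-\I$) if its distance in $\cE$ from some
solution of the linearized system tends to zero.

The system is a model of Langmuir waves coupled to ion sound of speed $\al$.
Ozawa, Tsutaya and Tsutsumi obtained scattering for small, smooth and localized
data \cite{OTT1}, and well-posedness in the energy space for $\al<1$
\cite{OTT2}. Masmoudi and Nakanishi \cite{MN} proved uniqueness of weak
solutions in that space. Scattering for small data in $\cE$, when $\al\ne1$, is
due to Guo, Nakanishi and Wang \cite{GNW}. Following the work \cite{GN} on the
Zakharov system, they remove the non-resonant interactions by a normal form, and
control the resulting bilinear, boundary and cubic terms by radially improved
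Strichartz estimates in Besov spaces. This method also underlies the large data
results \cite{GNW2,GN2}. For related problems the normal form has been replaced
by $U^2$, $V^2$ or $X^{s,b}$ type spaces, still together with a resonance
analysis and radial Strichartz estimates. See \cite{Kato} for \eqref{eq:KGZ} in
dimensions four and higher, \cite{KK} for the Zakharov system, and \cite{BC} for
the Klein-Gordon-Schr\"odinger system.

Our aim is to prove the theorem of \cite{GNW} without these tools. The argument
does not distinguish between values of $\al$, so it also covers the case $\al=1$
excluded there.

\begin{thm}\label{thm}
For every $\al>0$ there is $\e>0$ with the following property. For all initial
data \eqref{eq:data} of norm at most $\e$ in $\cE$, the system \eqref{eq:KGZ}
has a unique global solution, and it scatters in $\cE$ as $t\to\pm\I$.
\end{thm}

The two obstacles are the loss of a derivative and the slow decay of the wave.
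We treat them together. After multiplication by $r=|x|$, the system becomes one
on the line, and by duality both equations lead to integrals
\EQ{\label{eq:form}
 \iint|a\,v\,b|\,\frac{dr\,dt}{|r|}.}
Here $a$ is dominated by travelling waves with $L^2$ profile, $v=ru$ is a
Klein-Gordon wave in $H^1$, and $b$ behaves like a Klein-Gordon wave in $L^2$.
On $|r|\sim R$, local smoothing bounds $a$ and $b$ in $L^{8/3}_tL^2_r$ by
$R^{3/8}$, while $v\in L^4_tL^\I_r$ by the ordinary one-dimensional Strichartz
estimate. So this region contributes only $R^{-1/4}$ to \eqref{eq:form}, and no
derivative is lost. Local smoothing degenerates when $b$ has low frequency. But
then $b$ is as regular as $v$, and a second application of H\"older's
inequality, symmetric in $v$ and $b$, is enough.

The individual devices are known. Local smoothing by Plancherel's theorem in
time is taken from Kenig, Ponce and Vega \cite{KPV}. Keel, Smith and Sogge
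\cite{KSS} treated quadratic wave equations by weighted space-time $L^2$ norms
and spatial decay. The bound $|x|u\in L^4_tL^\I_x$ is familiar for radial
Schr\"odinger waves \cite{KVZ}, and Klainerman and Machedon \cite{KM} applied
the maximal function to radial waves. Lemma \ref{lem:CK} is a form of the
Christ-Kiselev lemma \cite{CK}, proved like the embedding $V^p\subset U^q$ of
Koch and Tataru \cite{KT}. We prove all the space-time estimates that we use.
Besides Hardy's inequality, we quote only three classical facts \cite{Stein}:
\begin{itemize}
\item (van der Corput) if $\varphi$ is real and smooth, and
$|\varphi''|\ge\lambda>0$ on a compact interval $J$, then
$|\int_Je^{i\varphi}g|\lec\lambda^{-1/2}(\|g\|_{L^\I(J)}+\|g'\|_{L^1(J)})$;
\item (Hardy-Littlewood-Sobolev) convolution with $|t|^{-1/2}$ is bounded from
$L^{4/3}(\R)$ to $L^4(\R)$;
\item (Hardy-Littlewood) the maximal operator $\cM$ is bounded on $L^{4/3}(\R)$.
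\end{itemize}

\section{Transform to the line}

By time reversal it suffices to consider $t\ge0$. From now on the space variable
is $r\in\R$, a prime means $\p_r$, and $\|\cdot\|_p$ is the norm of $L^p(\R)$.
Put
\[
 \LR\xi=(1+\xi^2)^{1/2},\qquad \LR D=(1-\p_r^2)^{1/2},\qquad K(t)=e^{it\LR D}.
\]
Let $P_k$, $P_{<0}$ and $P_{\ge0}$ be the sharp Fourier projections to
$2^k\le|\xi|<2^{k+1}$, $|\xi|<1$ and $|\xi|\ge1$. Implicit constants may depend
on $\al$.

For odd $v\in H^1(\R)$, the Cauchy-Schwarz, Sobolev and Hardy inequalities give
\EQ{\label{eq:Hardy}
 |v(r)|\le\min(|r|^{1/2},1)\|v\|_{H^1},\qquad \|v/r\|_2\le2\|v'\|_2.}
In fact $v(r)=o(|r|^{1/2})$ as $r\to0$. So if $w$ is another such function, then
$vw/r$ has no jump at the origin, and
\EQ{\label{eq:G}
 G(v,w):=\Big(\frac{vw}{r}\Big)'=\frac vr\,w'+\frac wr\Big(v'-\frac vr\Big)
 \in L^1(\R).}

The map $g\mapsto\sqrt{2\pi}\,rg(|r|)$ is unitary from $L^2_\rad(\R^3)$ onto
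$L^2_\odd(\R)$ and carries $\De$ to $\p_r^2$. Hence it identifies the
corresponding spaces $H^s$ and $\dot H^{-1}$, and \eqref{eq:KGZ} is equivalent
to the system
\EQ{\label{eq:1D}
 \ddot v-v''+v=mv/r,\qquad \ddot m/\al^2-m''=-G(v,v)'}
for the odd functions $v=ru$ and $m=rn$. Let
\[
 V=v-i\LR D^{-1}\dot v,\qquad h=m+\al^{-1}\p_r^{-1}\dot m,
\]
where $\p_r^{-1}$ has symbol $1/(i\xi)$. The two terms of $h$ are its odd and
even parts. So $(u,\dot u,n,\dot n)\mapsto(V,h)$ is an isomorphism from $\cE$
onto $H^1_\odd(\R;\C)\times L^2(\R;\R)$, and \eqref{eq:1D} becomes
\[
 \dot V=i\LR DV-i\LR D^{-1}(mv/r),\qquad \dot h=\al h'-\al G(v,v).
\]
Finally we follow the characteristics, setting $N(t,y)=h(t,y-\al t)$. Then
\EQ{\label{eq:vm}
 v=\re V,\qquad m(t,r)=\tfrac12\big[N(t,\al t+r)-N(t,\al t-r)\big],}
and the Cauchy problem is equivalent to
\EQ{\label{eq:int}
 V=K(t)V_0-iK(t)\Psi(m,v),\qquad N=N_0-\al Q(v,v),}
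where $(V_0,N_0)=(V,h)|_{t=0}$ and
\begin{align*}
 \Psi(m,v)(t)&=\int_0^tK(-s)\LR D^{-1}(mv/r)(s)\,ds,\\
 Q(v,w)(t,y)&=\int_0^tG(v,w)(s,y-\al s)\,ds.
\end{align*}
These integrals exist in $L^2$ and $L^1$ respectively for $m\in C_tL^2$ and
$v,w\in C_tH^1_\odd$. Indeed, by \eqref{eq:Hardy}, $mv/r$ and $G(v,w)$ are then
continuous in time with values in $L^1\subset H^{-1}$. Scattering as $t\to\I$
means exactly that $(K(-t)V(t),N(t))$ converges in $H^1\times L^2$.

\section{Linear estimates and nonlinear estimates}

We use the weight
\[
 \rho(r)=\min(|r|^{-3/7},|r|^{-4/7})\in L^2(\R),
\]
and, with $A_j=\{2^j\le|r|<2^{j+1}\}$ for $j\in\Z$, the norms
\[
 \|g\|_{p,j}=\Big(\int_{A_j}|g|^p\frac{dr}{|r|}\Big)^{1/p},\quad
 \|g\|_B=\Big(\sum_j\|g\|_{6,j}^2\Big)^{1/2},\quad
 \|g\|_M=\sup_j\|g\|_{3/2,j}.
\]
The norm $L^q_t$ is taken over $[0,\I)$, and $L^q_I$ over a subinterval $I$. Put
\begin{align*}
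 \|V\|_X&=\|V\|_{L^\I_tH^1}+\|\rho V'\|_{L^2_tL^2}
          +\|V\|_{L^4_tL^\I}+\|V\|_{L^4_tB},\\
 \|N\|_Y&=\big\|\sup\nolimits_t|N(t,y)|\big\|_{L^2_y},\\
 \|b\|_Z&=\|b\|_{L^\I_tL^2}+\|\rho b\|_{L^2_tL^2}.
\end{align*}
Let $X$ be the Banach space of all $V\in C([0,\I);H^1_\odd)$ with $\|V\|_X<\I$,
and let $Y=L^2_y(\R;C([0,\I];\R))$. The point $t=\I$ is included in the latter,
and dominated convergence gives $Y\subset C([0,\I];L^2)$.

Since $\rho$ decreases in $|r|$, an odd function $v$ satisfies
$\rho(r)|v(r)|\le\int_0^{|r|}\rho|v'|$. Hardy's inequality then gives
$\|\rho v/r\|_2\le2\|\rho v'\|_2$, and so
\EQ{\label{eq:XZ}
 \|v'\|_Z+\|v/r\|_Z\lec\|v\|_X.}

\begin{lem}\label{lem:lin}
(a) If $\phi$ is odd, then
\[
 \|K(t)\phi\|_X\lec\|\phi\|_{H^1},\qquad
 \|K(t)P_{\ge0}\phi\|_Z\lec\|\phi\|_2.
\]
(b) If $|a(t,r)|\le f(\al t+r)+f(\al t-r)$ with $0\le f\in L^2(\R)$, then
\[
 \|\rho a\|_{L^2_tL^2}+\|a\|_{L^2_tM}\lec\|f\|_2.
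\]
\end{lem}

\begin{proof}
(a) By density we may assume that $\hat\phi$ has compact support. Let
$z=K(t)\phi$. The $L^\I_t$ bounds hold because $K(t)$ is unitary.

The second derivative of $\LR\xi$ is $\LR\xi^{-3}$. So van der Corput's lemma,
applied on $|\xi|\le1$ and on each interval $2^k\le\pm\xi\le2^{k+1}$, $k\ge0$,
gives
\[
 \Big|\int_\R e^{ir\xi+it\LR\xi}\LR\xi^{-2}d\xi\Big|
 \lec\sum_{k\ge0}(2^{-3k}|t|)^{-1/2}2^{-2k}\lec|t|^{-1/2}.
\]
For $T=K(t)\LR D^{-1}$, the Hardy-Littlewood-Sobolev inequality now shows that
$TT^*$ maps $L^{4/3}_tL^1$ to $L^4_tL^\I$. Thus
$\|z\|_{L^4_tL^\I}\lec\|\phi\|_{H^1}$.

As $\phi$ is odd,
$z(t,r)=c\int_0^\I e^{it\LR\xi}\sin(r\xi)\hat\phi(\xi)d\xi$. We change variables
to $\tau=\LR\xi$ and use Plancherel's theorem in $t$. For every $r$ this gives
\begin{align}
 \|z(\cdot,r)\|_{L^2_t}^2
 &\lec\int_0^\I\min(1,r^2\xi^2)\frac{\LR\xi}{\xi}|\hat\phi|^2d\xi,
 \label{eq:sm1}\\
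 \|z'(\cdot,r)\|_{L^2_t}^2
 &\lec\int_0^\I\xi\LR\xi|\hat\phi|^2d\xi\lec\|\phi\|_{H^1}^2.\label{eq:sm2}
\end{align}
Integrating against $\rho^2dr$, we get the $Z$ estimate from \eqref{eq:sm1} and
the bound on $\rho z'$ from \eqref{eq:sm2}.

It remains to bound $z$ in $L^4_tB$. For $z_k=P_kz$, \eqref{eq:sm1} implies
\[
 \|z_k/r\|_{L^2_tL^2(A_j)}^2
 \lec2^{-j-k}\min(1,2^{2j+2k})\|P_k\phi\|_{H^1}^2
 =2^{-|j+k|}\|P_k\phi\|_{H^1}^2.
\]
Since $\|g\|_{6,j}^6\le\|g\|_\I^4\|g\|_2\|g/r\|_{L^2(A_j)}$, H\"older's
inequality in $t$ gives
\[
 \big\|\|z_k\|_{6,j}\big\|_{L^4_t}
 \le\|z_k\|_{L^4_tL^\I}^{2/3}\|z_k\|_{L^\I_tL^2}^{1/6}
    \|z_k/r\|_{L^2_tL^2(A_j)}^{1/6}
 \lec2^{-|j+k|/12}\|P_k\phi\|_{H^1}.
\]
By the inequalities of Minkowski and Young,
\[
 \|z\|_{L^4_tB}
 \lec\Big\|\sum_k2^{-|j+k|/12}\|P_k\phi\|_{H^1}\Big\|_{\ell^2_j}
 \lec\|\phi\|_{H^1}.
\]

(b) The first bound holds because $\|a(\cdot,r)\|_{L^2_t}\lec\|f\|_2$ and
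$\rho\in L^2$. For the second,
\[
 \|a(t)\|_{3/2,j}^{3/2}\lec2^{-j}\int_{|r|<2^{j+1}}f(\al t+r)^{3/2}dr
 \lec\cM(f^{3/2})(\al t),
\]
and hence $\|a\|_{L^2_tM}^2\lec\int\cM(f^{3/2})^{4/3}\lec\int f^2$.
\end{proof}

The next lemma transfers the first estimate in (a) to Duhamel integrals. All
that matters about the exponent $5/8$ is that it exceeds $1/2$.

\begin{lem}\label{lem:CK}
Let $g\ge0$ and $\int_0^\I g\le1$. Suppose that $\Psi:[0,\I)\to H^1_\odd$
satisfies $\Psi(0)=0$ and
\[
 \|\Psi(t)-\Psi(s)\|_{H^1}\le\Big(\int_s^tg\Big)^{5/8}\qquad(0\le s\le t).
\]
Then $\Psi\in C([0,\I];H^1)$ and $\|K(t)\Psi(t)\|_X\lec1$.
\end{lem}

\begin{proof}
The first assertion follows from the Cauchy criterion. Let $\mu(t)=\int_0^tg$.
For $k\ge-1$, let $\Psi_k(t)$ be the value of $\Psi$ at the first time when
$\mu$ reaches $2^{-k}\lfloor2^k\mu(t)\rfloor$. Then $\Psi_{-1}=0$ and
$\|\Psi-\Psi_k\|_{L^\I_tH^1}\le2^{-5k/8}$. For $k\ge0$, the level sets of
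$\lfloor2^k\mu\rfloor$ divide $[0,\I)$ into at most $2^k+1$ intervals. On each
of them $\Psi_k-\Psi_{k-1}$ is constant, with $H^1$ norm $O(2^{-5k/8})$. We
apply Lemma \ref{lem:lin}(a) on each interval. As all time exponents in
$\|\cdot\|_X$ are at least $2$, we obtain
\[
 \|K(t)\Psi\|_X\le\sum_{k\ge0}\|K(t)(\Psi_k-\Psi_{k-1})\|_X
 \lec\sum_{k\ge0}2^{k/2}2^{-5k/8}\lec1.\qedhere
\]
\end{proof}

\subsection{The trilinear form}
Here are the two bounds for \eqref{eq:form}.

\begin{lem}\label{lem:tri}
For $v\in X$, measurable $a,b$ and any interval $I\subset[0,\I)$,
\begin{align}
 \int_I\int_\R|avb|\frac{dr\,dt}{|r|}
 &\le\|\rho a\|_{L^2_IL^2}\|v\|_{L^4_IL^\I}^{1/2}\|v\|_X^{1/2}\|b\|_Z,
 \label{eq:tri1}\\
 \int_I\int_\R|avb|\frac{dr\,dt}{|r|}
 &\le\|a\|_{L^2_IM}\|v\|_{L^4_IB}\|b\|_{L^4_tB}.\label{eq:tri2}
\end{align}
\end{lem}

\begin{proof}
We have $\rho^{7/4}=\min(|r|^{1/4},1)/|r|$, so \eqref{eq:Hardy} gives
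$|v/r|\le\rho^{7/4}\|v\|_\I^{1/2}\|v\|_{H^1}^{1/2}$. At a fixed time, therefore,
\[
 \int_\R|avb|\frac{dr}{|r|}
 \le\|\rho a\|_2\|v\|_\I^{1/2}\|v\|_{H^1}^{1/2}
    \|\rho b\|_2^{3/4}\|b\|_2^{1/4}.
\]
H\"older's inequality in $t$, with $\frac12+\frac18+\frac38=1$, yields
\eqref{eq:tri1}. Likewise \eqref{eq:tri2} follows from
\[
 \int_\R|avb|\frac{dr}{|r|}\le\sum_j\|a\|_{3/2,j}\|v\|_{6,j}\|b\|_{6,j}
 \le\|a\|_M\|v\|_B\|b\|_B.\qedhere
\]
\end{proof}

\subsection{The wave term}
This term needs only \eqref{eq:tri1}.

\begin{lem}\label{lem:W}
For real $v,w\in X$ we have $Q(v,w)\in Y$ and
$\|Q(v,w)\|_Y\lec\|v\|_X\|w\|_X$.
\end{lem}

\begin{proof}
Let $q(y)=\int_0^\I|G(v,w)(t,y-\al t)|\,dt$. For $0\le f\in L^2$,
\[
 \int_\R fq\,dy=\int_0^\I\!\!\int_\R f(\al t+r)|G(v,w)(t,r)|\,dr\,dt
 \lec\|f\|_2\|v\|_X\|w\|_X.
\]
Here we applied \eqref{eq:tri1} to the two terms of \eqref{eq:G}, with
$a=f(\al t+r)$ and with $b=w'$ and $b=v'-v/r$ respectively, and then used Lemma
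\ref{lem:lin}(b) and \eqref{eq:XZ}. Thus $\|q\|_2\lec\|v\|_X\|w\|_X$. Wherever
$q(y)$ is finite, $Q(v,w)(\cdot,y)$ is continuous on $[0,\I]$ and bounded by
$q(y)$.
\end{proof}

\subsection{The Klein-Gordon term}
Here we split the test function at frequency one.

\begin{lem}\label{lem:KG}
Let $v\in X$ and $N\in Y$, and define $m$ by \eqref{eq:vm}. Then
$\Psi=\Psi(m,v)$ belongs to $C([0,\I];H^1_\odd)$, and
$\|K(t)\Psi\|_X\lec\|N\|_Y\|v\|_X$.
\end{lem}

\begin{proof}
We normalize $\|N\|_Y=\|v\|_X=1$ and put
\[
 g(t)=\|\rho m(t)\|_2^2+\|m(t)\|_M^2+\|v(t)\|_\I^4+\|v(t)\|_B^4.
\]
Lemma \ref{lem:lin}(b), with $f=\sup_t|N(t,\cdot)|$, shows that
$\int_0^\I g\lec1$. Let $I=[t_1,t_2]$. Since $mv/r$ is odd, duality gives
\[
 \|\Psi(t_2)-\Psi(t_1)\|_{H^1}
 \le\sup_\phi\int_I\int_\R|m\,v\,K(t)\phi|\frac{dr\,dt}{|r|},
\]
where $\phi$ ranges over the odd functions with $\|\phi\|_2\le1$ and $\hat\phi$
compactly supported. By Lemma \ref{lem:lin}(a),
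\[
 \|K(t)P_{\ge0}\phi\|_Z\lec1,\qquad
 \|K(t)P_{<0}\phi\|_{L^4_tB}\lec\|P_{<0}\phi\|_{H^1}\lec1.
\]
Using \eqref{eq:tri1} for the first part and \eqref{eq:tri2} for the second, we
get
\[
 \|\Psi(t_2)-\Psi(t_1)\|_{H^1}
 \lec\Big(\int_Ig\Big)^{\frac12+\frac18}+\Big(\int_Ig\Big)^{\frac12+\frac14}
 \lec\Big(\int_Ig\Big)^{5/8}.
\]
Lemma \ref{lem:CK}, applied to constant multiples of $\Psi$ and $g$, completes
the proof.
\end{proof}

\section{Proof of Theorem \ref{thm}}

Let $\Phi(V,N)$ be the pair of right-hand sides in \eqref{eq:int}, with $v$ and
$m$ given by \eqref{eq:vm}. By Lemma \ref{lem:lin}(a), its free part
$(K(t)V_0,N_0)$ has norm at most $C\e$ in $X\times Y$. By Lemmas \ref{lem:W} and
\ref{lem:KG}, the rest is a bounded real-bilinear map on $X\times Y$, evaluated
on the diagonal. For small $\e$, $\Phi$ is therefore a contraction of the closed
ball of radius $2C\e$ in $X\times Y$. Its fixed point is a solution on $[0,\I)$.
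As $t\to\I$, $K(-t)V(t)=V_0-i\Psi(m,v)(t)$ converges in $H^1$ by Lemma
\ref{lem:KG}, and $N(t)$ converges in $L^2$ because $N\in Y$. So the solution
scatters.

This proves the theorem in the sense of \cite{GNW}, where the solution is the
one given by the contraction. To finish, we show that there is no other
solution, even outside $X\times Y$ (compare \cite{MN}).

Let $(v_1,m_1)$ and $(v_2,m_2)$ come from two solutions with the same data, and
let $S=[0,T]\times\R$ with $T\le1$. Constants may now depend on a bound for the
two solutions in $\cE$. Write $[a]=\iint_S|a||r|^{-1/2}dr\,dt$. For $c\ne0$ we
have $\sup_y\int_0^T|y-ct|^{-1/2}dt\lec_cT^{1/2}$, so Fubini's theorem gives
\EQ{\label{eq:L1}
 \Big[\int_0^tE(s,r+c(t-s))\,ds\Big]\lec_cT^{1/2}\|E\|_{L^1(S)}.}
The difference $w=v_1-v_2$ has zero data and satisfies
\[
 \ddot w-w''+w=F:=(m_1-m_2)\frac{v_1}{r}+m_2\frac wr\in L^1(S).
\]
The fundamental solution $\frac12J_0(\sqrt{t^2-r^2})1_{|r|<t}$ of this equation
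has norm at most $1$ in $L^1(S)$, since $|J_0|\le1$. Hence
$\|w\|_{L^1(S)}\le\|F\|_{L^1(S)}$. Now d'Alembert's formula for $w'$, with
source $F-w$, and \eqref{eq:L1} with $c=\pm1$ give
\[
 [w']\lec T^{1/2}\|F\|_{L^1(S)}.
\]
Minkowski's inequality gives $\int_0^T\|w/r\|_2\,dt\le[w']$, because
$\|r^{-1}1_{r>y}\|_{L^2_r}=y^{-1/2}$ for $y>0$. By \eqref{eq:Hardy} and
\eqref{eq:G}, it follows that $\|G(v_1+v_2,w)\|_{L^1(S)}\lec[w']$. Since
$N_1-N_2=-\al Q(v_1+v_2,w)$, \eqref{eq:vm} and \eqref{eq:L1} with $c=\al$ then
give $[m_1-m_2]\lec[w']$. Using \eqref{eq:Hardy} once more,
\[
 \|F\|_{L^1(S)}\lec[m_1-m_2]+[w']\lec T^{1/2}\|F\|_{L^1(S)}.
\]
For small $T$ this forces $F=0$, hence $w=0$ and $m_1=m_2$ on $S$. Repeating the
argument, we obtain uniqueness on every compact time interval. \qed

\end{document}
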